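# A short proof of Raikov's threshold estimates for the spectral shift function of the Pauli operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Raikov described the singularities at zero energy of the spectral shift function of a three-dimensional Pauli operator in terms of Berezin–Toeplitz operators. We derive both of his main theorems from one elementary Hilbert–Schmidt bound, with explicit error terms. Beyond standard analysis, the proof uses only the diamagnetic inequality and two textbook facts from Krein's theory. It needs no limiting absorption principle in any operator norm and no estimates for the Bergman kernel.

## 1. The theorem

Write points of $\mathbb R^3$ as $(x,t)\in\mathbb R^2\times\mathbb R$. The magnetic field is $(0,0,b)$ with $b=b_0+\Delta\varphi$. Here $b_0>0$, and the real function $\varphi\in C^2(\mathbb R^2)$ is bounded together with its derivatives up to order two. Put
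$$\Phi=\tfrac14b_0|x|^2+\varphi,\qquad \gamma=2b_0e^{-2(\sup\varphi-\inf\varphi)}.$$
The operators
$$a=-ie^{-\Phi}(\partial_1+i\partial_2)e^{\Phi},\qquad a^*=-ie^{\Phi}(\partial_1-i\partial_2)e^{-\Phi},$$
closed from $C_0^\infty(\mathbb R^2)$, are mutually adjoint. The Pauli operator is
$$H_0=h-\frac{d^2}{dt^2},\qquad h=a^*a\oplus aa^*,$$
acting in $\mathcal H=L^2(\mathbb R;\mathfrak h)$, where $\mathfrak h=L^2(\mathbb R^2;\mathbb C^2)$. Let $p$ be the orthogonal projection onto $\ker a$.

Let $V=(v_{jl})$ be a measurable Hermitian $2\times2$ matrix potential with
$$0\le V(x,t)\le C_0(1+|x|^2+t^2)^{-m/2},\qquad m>3. \tag{1}$$
Put $e_k(t)=(\cos kt,\sin kt)^{\mathsf T}$ and
$$W(x)=\int v_{11}(x,t)\,dt,\qquad \mathcal W_k(x)=\int v_{11}(x,t)\,e_k(t)e_k(t)^{\mathsf T}\,dt .$$
For $k>0$ the effective operators are
$$\omega(k^2)=\frac{pWp}{2k},\qquad \Omega(k^2)=\frac{p\mathcal W_kp}{2k}.$$
For compact self-adjoint $X$ and $s>0$, let $n(s;X)$ be the number of eigenvalues of $X$ greater than $s$. The trace and Hilbert–Schmidt norms are $\|\cdot\|_1$ and $\|\cdot\|_2$.

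The spectral shift function $\xi(\cdot\,;H_0\pm V,H_0)$, normalized to vanish near $-\infty$, is defined only almost everywhere. Raikov states his theorems for the following representative. Let $L=V^{1/2}$, $T(z)=L(H_0-z)^{-1}L$ and $T(E)=\lim_{\delta\downarrow0}T(E+i\delta)$. Set
$$\xi_\pm(E)=\pm\int_{\mathbb R} n\bigl(1;\mp(\operatorname{Re}T(E)+y\operatorname{Im}T(E))\bigr)\,d\mu(y),\qquad d\mu=\frac{dy}{\pi(1+y^2)}. \tag{2}$$

**Theorem.** *For every nonzero $E\le\gamma/2$ the limit $T(E)$ exists weakly and is compact. For almost every such $E$ we have $\xi_\pm(E)=\xi(E;H_0\pm V,H_0)$. There is a constant $C$ such that, for all $\varepsilon\in(0,1)$ and all $E\in(0,\gamma/2]$,*
$$n(1+\varepsilon;\omega(E))-\frac C{\varepsilon^2}\ \le\ -\xi_-(-E)\ \le\ n(1-\varepsilon;\omega(E))+\frac C{\varepsilon^2}, \tag{A}$$
$$\frac1\pi\operatorname{Tr}\arctan\frac{\Omega(E)}{1+\varepsilon}-\frac C{\varepsilon^2}\ \le\ \pm\xi_\pm(E)\ \le\ \frac1\pi\operatorname{Tr}\arctan\frac{\Omega(E)}{1-\varepsilon}+\frac C{\varepsilon^2}. \tag{B}$$

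Inequalities (A) and (B) are Theorems 3.1 and 3.2 of [R], with $C\varepsilon^{-2}$ in place of $O(1)$. The constant is given in (6) below. Continuity of $V$, assumed in [R], is not needed.

## 2. Earlier work and what is new

The proof in [R] follows the scheme of Fernández and Raikov [FR] for constant fields. That scheme is surveyed in [BBR], and the result was extended to Dirac operators in [T]. Sambou [S] obtains the positive-energy asymptotics from resonances, assuming exponential decay along the field. Bruneau, Levitina and Miranda [BLM] treat potentials of variable sign for the Schrödinger operator with constant field. I know of no proof of (A) and (B) under hypothesis (1) other than the one in [R].

That proof has four main ingredients, which we replace as follows.

| In [R] | Here |
|---|---|
| Pointwise bounds for the kernel of $p$ and Schatten-class bounds for Toeplitz operators (Lemmas 2.3, 2.4) | Not needed. Identity (4) extracts what we need from the condition that makes $\xi$ exist. |
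| A trace-norm limiting absorption principle, based on [BPR] (Proposition 4.2) | Not needed. Weak limits suffice. |
| Successive asymptotic reductions, using weighted tensor factorizations and norm convergence to a compact operator on each side of the threshold (Propositions 5.2, 5.3, 5.5, Corollary 5.6) | The single inequality (5), valid on both sides. No limit $E\to0$ is taken. |
| Pushnitski's representation theorem [P], quoted | Not quoted. The required case follows from Poisson's formula for a matrix pencil and monotone convergence. |

We keep from [FR, R] the splitting of the resolvent along $\ker h$, the easy bound on the complementary part, and the passage from $K^*K$ to $KK^*$. Formula (2) is due to Pushnitski. Gesztesy and Makarov [GM] used the operator pencil $S+\zeta B$ to prove and generalize it. We need this pencil only for matrices, which is why weak boundary values are enough.

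### Facts used

**(F1)** *The operator $L(H_0+1)^{-1}$ is Hilbert–Schmidt.*

This is the standard reason why $\xi$ exists. It follows from the diamagnetic inequality $|((-i\nabla-A)^2+1)^{-1}u|\le(-\Delta+1)^{-1}|u|$, see [AHS]. Indeed, $b$ is bounded, $V$ is integrable, and the convolution kernel of $(-\Delta+1)^{-1}$ lies in $L^2(\mathbb R^3)$.

The next two facts are in [Y, Chapter 8].

**(F2)** *(Krein's formula in finite rank.) Let $F:\mathcal H\to\mathbb C^d$ be bounded and let $J$ be a Hermitian matrix. Then $D(z)=\det(1+JF(H_0-z)^{-1}F^*)$ has no zeros for $\operatorname{Im}z>0$. For almost every $E$ it has a finite nonzero boundary value, and*
$$\xi(E;H_0+F^*JF,H_0)=\pi^{-1}\arg D(E+i0).$$
*The branch of the argument is continuous and tends to $0$ as $\operatorname{Im}z\to\infty$.*

**(F3)** *Let $c\ge1$ and $H,H'\ge1-c$. If the resolvents of $H$ and $H'$ differ from that of $H_0$ by trace-class operators, then*
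$$\int_{-c}^\infty\frac{|\xi(E;H,H_0)-\xi(E;H',H_0)|}{(E+c)^2}\,dE\le\|(H+c)^{-1}-(H'+c)^{-1}\|_1 .$$

This is Krein's $L^1$ bound applied to the resolvents.

Sections 3–5 contain the complete proof. Section 6 gives two by-products.

## 3. One Hilbert–Schmidt bound

**The gap.** We first reprove the known spectral gap of $h$. Let $a_0$ be the operator $a$ for $\varphi=0$. Since $a_0a_0^*=a_0^*a_0+2b_0$ and $a^*=e^{\varphi}a_0^*e^{-\varphi}$, we have
$$\|a^*u\|^2\ge2b_0e^{2\inf\varphi}\|e^{-\varphi}u\|^2\ge\gamma\|u\|^2 .$$
Thus $aa^*\ge\gamma$. By the polar decomposition, $a^*a\ge\gamma$ on $(\ker a)^\perp$.

Let $P=p\oplus0$, acting in $\mathfrak h$ and, pointwise in $t$, in $\mathcal H$. It commutes with $H_0$. We have $H_0=-d^2/dt^2$ on $\operatorname{ran}P$, and $H_0\ge\gamma$ on $\operatorname{ran}(1-P)$.

**Two finite integrals.** We regard operators in $\mathcal H$ as integral operators in $t$ with operator-valued kernels. Expanding in a basis of $\mathfrak h$ shows that a kernel $X(t,t')$ gives $\|X\|_2^2=\iint\|X(t,t')\|_2^2\,dt\,dt'$.

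Let $G(t)=PL(\cdot,t)$, an operator in $\mathfrak h$. Since $m>3$,
$$\sigma:=\int t^2\|G(t)\|^2dt\le C_0\int t^2(1+t^2)^{-m/2}dt<\infty. \tag{3}$$
The operator $P(H_0+1)^{-1}L$ has kernel $\frac12e^{-|t-t'|}G(t')$. Hence, by (F1),
$$\tau:=\int\|G(t)\|_2^2\,dt=4\|P(H_0+1)^{-1}L\|_2^2<\infty. \tag{4}$$

For $k\ge0$ define $K_k:\mathcal H\to\mathbb C^2\otimes\mathfrak h$ by
$$K_ku=\int e_k(t)\otimes G(t)u(t)\,dt .$$
Then $\|K_k\|_2^2=\tau$, and $K_k^*K_k$ has kernel $\cos k(t-t')\,G(t)^*G(t')$.

Since $G(t)G(t)^*=pv_{11}(\cdot,t)p\oplus0$, we have $K_kK_k^*=p\mathcal W_kp$ and $K_0K_0^*=pWp$, up to zero summands. So $K_0^*K_0/2k$ and $K_k^*K_k/2k$ are trace class and have the same nonzero eigenvalues as $\omega(k^2)$ and $\Omega(k^2)$, respectively.

**Lemma 1.** *Let $0\ne E\le\gamma/2$ and $k=|E|^{1/2}$. The weak limit $T(E)$ exists, and*
$$T(E)=R(E)+\frac1{2k}\begin{cases}K_0^*K_0,&E<0,\\ iK_k^*K_k,&E>0,\end{cases}$$
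*where $R(E)$ is self-adjoint and $\|R(E)\|_2^2\le C$, with $C$ independent of $E$.*

*Proof.* By the gap, $L(1-P)(H_0-z)^{-1}L$ has a self-adjoint limit $R_1$ as $z\to E$. For $\lambda\ge\gamma$ we have $(\lambda+1)/(\lambda-E)\le2+2/\gamma$, so
$$\|R_1\|_2\le(2+2/\gamma)\,\|L\|\,\|L(H_0+1)^{-1}\|_2 .$$

The other part, $LP(H_0-z)^{-1}L$, has kernel
$$\frac{ie^{i\sqrt z|t-t'|}}{2\sqrt z}\,G(t)^*G(t'),\qquad\operatorname{Im}\sqrt z>0 .$$
For $u\in\mathcal H$ the function $G(t)u(t)$ is integrable, by (4) and Cauchy–Schwarz. Dominated convergence therefore gives the weak limit. Its scalar factor is $e^{-k|t-t'|}/2k$ for $E<0$, and $ie^{ik|t-t'|}/2k$ for $E>0$.

Subtract $K_0^*K_0/2k$ or $iK_k^*K_k/2k$, respectively. What remains is an operator $R_2$ with kernel $r(t-t')G(t)^*G(t')$, where
$$r(t)=\frac{e^{-k|t|}-1}{2k}\qquad\text{or}\qquad r(t)=-\frac{\sin k|t|}{2k}.$$
In both cases $r$ is real and even, so $R_2$ is self-adjoint. Also $|r(t)|\le|t|/2$, so $r(t-t')^2\le(t^2+t'^2)/2$. Using the symmetry in $t,t'$ and then $\|XY\|_2\le\|X\|\,\|Y\|_2$, we get
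$$\|R_2\|_2^2\le\iint t^2\,\|G(t)^*G(t')\|_2^2\,dt\,dt'\le\sigma\tau. \tag{5}$$
Take $R(E)=R_1+R_2$ and
$$C=\Bigl(\sqrt{\sigma\tau}+(2+2/\gamma)\,\|L\|\,\|L(H_0+1)^{-1}\|_2\Bigr)^2. \tag{6}$$
This proves the lemma. ∎

In (5) the weight $t^2$ falls on the factor measured in the operator norm. This is why $m>3$ suffices.

## 4. Proof of (A) and (B)

By Lemma 1, at any of these energies $n(\varepsilon;\pm R)\le C\varepsilon^{-2}$. Weyl's inequality $n(s+s';X+Y)\le n(s;X)+n(s';Y)$ then gives, for every compact self-adjoint $X$,
$$n(1+\varepsilon;X)-C\varepsilon^{-2}\le n(1;X\pm R)\le n(1-\varepsilon;X)+C\varepsilon^{-2}. \tag{7}$$

At energy $-k^2$, formula (2) reads $-\xi_-=n(1;K_0^*K_0/2k+R)$. So (7) is (A).

At energy $k^2$, it reads $\pm\xi_\pm=\int n(1;\mp yB\mp R)\,d\mu(y)$ with $B=K_k^*K_k/2k$. Let $\beta_j$ be the positive eigenvalues of $B$. Since $\mu$ is even,
$$\int n(s;\mp yB)\,d\mu(y)=\sum_j\mu\bigl((s/\beta_j,\infty)\bigr)=\frac1\pi\operatorname{Tr}\arctan\frac{\Omega(k^2)}s .$$
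Integrating (7) with $X=\mp yB$ against the probability measure $\mu$ gives (B). ∎

## 5. Proof that (2) is the spectral shift function

An invertible $d\times d$ matrix $X$ with $\operatorname{Im}X\ge0$ has nonzero eigenvalues $\lambda_j$ in the closed upper half-plane. Put
$$\theta(X)=\frac1\pi\sum_j\arg\lambda_j,\qquad\arg\lambda_j\in[0,\pi].$$
The function $\theta$ is continuous on this set of matrices and takes values in $[0,d]$. The number $\pi\theta(X)$ is an argument of $\det X$. For Hermitian $X$, $\theta(X)$ is the number of negative eigenvalues.

**Lemma 2.** *Let $S=S^*$ and $B\ge0$ be matrices with $\det(S+\zeta B)\not\equiv0$. In the half-plane $\operatorname{Im}\zeta>0$, the function $\theta(S+\zeta B)$ is the Poisson integral of its values at real $\zeta$. In particular,*
$$\theta(S+iB)=\int\theta(S+yB)\,d\mu(y).$$

*Proof.* Suppose $(S+\zeta B)u=0$ with $\operatorname{Im}\zeta>0$. Taking imaginary parts gives $\langle Bu,u\rangle=0$. Hence $Bu=Su=0$, and so $u=0$.

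Thus $\pi\theta(S+\zeta B)$ is a continuous argument of a polynomial without zeros in the half-plane. It is therefore harmonic. It is also bounded, and continuous up to the real axis except at the finitely many zeros of the polynomial. Poisson's formula applies. ∎

Fix an orthonormal basis of $\mathcal H$, and let $\Pi_d$ project onto the first $d$ vectors. Let $T_d$ be the compression of $T$ to $\operatorname{ran}\Pi_d$. Put
$$H=H_0\pm V,\qquad H_d=H_0\pm L\Pi_dL,\qquad\xi_d=\xi(\cdot\,;H_d,H_0).$$
We compute $\lim_{d\to\infty}\xi_d$ in two ways.

**Pointwise.** The matrix $X(z)=1\pm\operatorname{Re}T_d(z)+i\operatorname{Im}T_d(z)$ equals $1+T_d(z)$ for the upper sign and $(1-T_d(z))^*$ for the lower sign. It tends to $1$ as $\operatorname{Im}z\to\infty$. So the argument in (F2) is $\pm\pi\theta(X(z))$.

By Lemma 1, the matrices $T_d(E+i\delta)$ converge to $T_d(E)$. Now (F2), Lemma 2 and the evenness of $\mu$ give, for almost every $E\le\gamma/2$,
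$$\pm\xi_d(E)=\theta(X(E))=\int n\bigl(1;\mp(\operatorname{Re}T_d(E)+y\operatorname{Im}T_d(E))\bigr)\,d\mu(y).$$
For compact self-adjoint $Y$, the min–max principle shows that $n(1;\Pi_dY\Pi_d)$ increases to $n(1;Y)$. By monotone convergence, $\xi_d(E)\to\xi_\pm(E)$ for almost every $E\le\gamma/2$.

**In the mean.** Let $c=1+\|V\|$. Then
$$(H_d+c)^{-1}-(H+c)^{-1}=\pm\bigl[(H_d+c)^{-1}L\bigr]\,\bigl[(1-\Pi_d)L(H+c)^{-1}\bigr].$$
By (F1) and the resolvent identity, the first bracket is bounded in Hilbert–Schmidt norm, and the second tends to zero in that norm. By (F3), $\xi_d\to\xi(\cdot\,;H,H_0)$ in $L^1_{\rm loc}$.

The two limits agree almost everywhere. This completes the proof of the Theorem. ∎

## 6. Two by-products

### 6.1. A remainder estimate and the Levinson formula

**Proposition 3.** *For all $s,E>0$,*
$$|\operatorname{Tr}\arctan s\Omega(E)-\operatorname{Tr}\arctan s\omega(E)|\le s^2\sigma\tau/8 .$$
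*Consequently, with $N(E)=\pi^{-1}\operatorname{Tr}\arctan\omega(E)$,*
$$\pm\xi_\pm(E)=N(E)+O\bigl(1+N(E)^{2/3}\bigr),\qquad E\downarrow0. \tag{8}$$

*Proof.* Let $E=k^2$, and let $K_{\cos},K_{\sin}$ be the two components of $K_k$. Up to zeros, the decreasingly ordered eigenvalues $\alpha_j$ of $\omega$ and $\beta_j$ of $\Omega$ are those of
$$\frac{K_{\cos}K_{\cos}^*+K_{\sin}K_{\sin}^*}{2k}\qquad\text{and}\qquad\frac{K_{\cos}^*K_{\cos}+K_{\sin}^*K_{\sin}}{2k}.$$
Both sequences sum to $\tau/2k$. Since $\|K_{\sin}\|^2\le k^2\sigma$, both $\alpha_j$ and $\beta_j$ lie in $[\lambda_j,\lambda_j+k\sigma/2]$, where $\lambda_j$ is the $j$-th eigenvalue of $K_{\cos}^*K_{\cos}/2k$.

The function $g(y)=y-\arctan y$ satisfies $0\le g'(y)\le y/2$ for $y\ge0$. So the difference of the traces has modulus
$$\Bigl|\sum_j\bigl(g(s\alpha_j)-g(s\beta_j)\bigr)\Bigr|\le\frac{s^2}4\sum_j|\alpha_j-\beta_j|(\alpha_j+\beta_j)\le\frac{s^2\sigma\tau}8 .$$

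This bound, (B) and the concavity of $\arctan$ on $[0,\infty)$ give $\pm\xi_\pm=N+O(\varepsilon N+\varepsilon^{-2})$ for $\varepsilon\le1/2$. Take $\varepsilon=\frac12(1+N)^{-1/3}$. ∎

For comparison, under exponential decay in $t$, Sambou [S] obtains the remainder $O(N^{1/2}+\ln^2E)$.

Suppose now that $\nu(s)=n(s;pWp)$ tends to infinity as $s\downarrow0$ and is regularly varying of index $-\rho$, with $0\le\rho<1$. Then (A) gives $-\xi_-(-k^2)\sim\nu(2k)$.

Fix $\rho'\in(\rho,1)$. Potter's bound [BGT, Theorem 1.5.6] gives $\nu(sy)/\nu(s)\le2y^{-\rho'}$ for $y\le1$ and small $s$. For $y\ge1$ the ratio is at most $1$. By dominated convergence,
$$N(k^2)=\frac1\pi\int_0^\infty\frac{\nu(2ky)}{1+y^2}\,dy\sim\frac{\nu(2k)}{2\cos(\pi\rho/2)} .$$
Hence (8) yields
$$\lim_{E\downarrow0}\frac{\xi_-(E)}{\xi_-(-E)}=\frac1{2\cos(\pi\rho/2)} .$$
In the cases considered in [R], the Toeplitz eigenvalue asymptotics recalled there give $\rho=2/(m-1)$ or $\rho=0$. We thus recover the generalized Levinson formulae [R, Corollary 3.8], without the extra decay assumption imposed there when $\rho=0$.

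### 6.2. Potentials of variable sign

Let $U$ be a Hermitian matrix potential such that $V=|U|$ satisfies (1). Define $\omega_U$ and $\Omega_U$ as in Section 1, with $u_{11}$ in place of $v_{11}$. For $E>0$ set
$$\eta_U(E)=\pi^{-1}\operatorname{Tr}\arctan\Omega_U(E),\qquad\eta_U(-E)=-n(1;-\omega_U(E)).$$

**Proposition 4.** *For each $\varepsilon\in(0,1)$ and almost every $E\le\gamma/2$,*
$$\eta_{U-\varepsilon|U|}(E)-4C\varepsilon^{-2}\le\xi(E;H_0+U,H_0)\le\eta_{U+\varepsilon|U|}(E)+4C\varepsilon^{-2}.$$

*Proof.* Write $U=LJL$ with $J=\operatorname{sgn}U$ and $\operatorname{sgn}0=1$. In Section 5, choose a basis of eigenvectors of $J$ and put $H_d=H_0+L\Pi_dJL$. As there, $\xi_d\to\xi(\cdot\,;H_0+U,H_0)$ in $L^1_{\rm loc}$, hence almost everywhere along a subsequence.

Write Lemma 1 as $T(E)=R+\zeta_0K^*K$, where $(\zeta_0,K)$ is $(1/2k,K_0)$ or $(i/2k,K_k)$. Let $J_d,R_d,B_d$ be the compressions of $J,R,K^*K$. By (F2), almost everywhere,
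$$\xi_d(E)=\theta(J_d+R_d+\zeta_0B_d)-\theta(J_d).$$

The matrices $S_\pm=(J_d\pm\varepsilon)^{-1}$ satisfy $\theta(S_\pm)=\theta(J_d)$ and $\pm(J_d-S_\pm)\ge\varepsilon/2$. Since $\|R_d\|_2^2\le C$, the form inequalities $S_+\le J_d+R_d\le S_-$ hold on a subspace of codimension at most $q=4C\varepsilon^{-2}$. Therefore
$$\theta(S_-+\zeta B_d)-q\le\theta(J_d+R_d+\zeta B_d)\le\theta(S_++\zeta B_d)+q$$
for every real $\zeta$ at which the three matrices are invertible. By Lemma 2 the same holds for $\operatorname{Im}\zeta>0$.

Put $M_\pm=K\Pi_d(J\pm\varepsilon)K^*$. Then $\det(S_\pm+\zeta B_d)=\det S_\pm\cdot\det(1+\zeta M_\pm)$. Continuing the argument from $\zeta=0$ through the upper half-plane gives
$$\theta(S_\pm+\zeta B_d)-\theta(J_d)=\frac1\pi\sum_j\arg\bigl(1+\zeta\lambda_j(M_\pm)\bigr).$$
At $\zeta=i/2k$ this equals $\pi^{-1}\operatorname{Tr}\arctan(M_\pm/2k)$. At $\zeta=1/2k$ it equals $-n(2k;-M_\pm)$, unless $-2k$ is an eigenvalue of $M_\pm$.

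As $d\to\infty$, $M_\pm/2k$ converges in trace norm to $\Omega_{U\pm\varepsilon|U|}$ or $\omega_{U\pm\varepsilon|U|}$, respectively, up to zero summands. The traces of the arctangents therefore converge. The counting functions converge unless $-1$ is an eigenvalue of the limit. Since $K_0$ does not depend on $k$, these conditions exclude only countably many energies. ∎
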